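\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\newcommand{\del}{\setminus}

\begin{document}

\title[Dense $\PG(n-1,2)$-Free Binary Matroids by Counting Cosets]{Dense $\PG(n-1,2)$-Free Binary Matroids\\ by Counting Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Campbell's theorem that every simple
$\PG(n-1,2)$-free binary matroid of density greater than $1-\frac{3}{2^n}$
has a triangle-free flat of corank $n-2$.
The proof uses neither Fourier analysis nor the Govaerts--Storme Theorem,
and it treats all $n\geq 3$ alike.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is {\em $N$-free} when none of its restrictions is isomorphic to $N$,
and {\em triangle-free} when it is $\PG(1,2)$-free.
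The {\em density} of a simple rank-$r$ binary matroid $M$ is $|M|/2^r$.
In a binary matroid, a flat of corank $n-2$ contains a triangle from every
$\PG(n-1,2)$-restriction, so a triangle-free flat of this corank
certifies that there is no such restriction.
Campbell~[\ref{campbell}] proved that at high density this certificate is always available.

\begin{theorem}[Campbell]\label{struct}
Let $r\geq n\geq 2$ be integers, and let $M$ be a simple $\PG(n-1,2)$-free
binary matroid of rank $r$ with more than $\left(1-\frac{3}{2^n}\right)2^r$ elements.
Then $M$ has a triangle-free flat $K$ of corank $n-2$ with $|K|>\frac14 2^{r(K)}$.
\end{theorem}

As Campbell observes, $M(K_5)$ shows that the inequality in the hypothesis
must be strict when $r=4$ and $n=3$.
The theorem reduces the study of these matroids to that of triangle-free
binary matroids of density greater than $\frac14$, which were described by
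Davydov and Tombak~[\ref{dt}] and by Bruen and Wehlau~[\ref{bw}].
Together with their work, it implies Tidor's theorem~[\ref{tidor}] that $M$ has
critical number $n-1$ or $n$. Geelen and Nelson~[\ref{gn}] showed that
no smaller density threshold bounds the critical number.

Campbell's proof builds on Tidor's, and its difficult case is $n=3$.
There the number of triangles is bounded from below by a Fourier-analytic
counting lemma adapted from Green~[\ref{green}], and from above by two applications
of the stability theorem of Govaerts and Storme~[\ref{gs}].
A separate inductive argument then handles $n\geq 4$.

Our proof replaces the count of all triangles with an inspection of just one.
If $X\subseteq\GF(2)^r$ has more than $\frac58 2^r$ elements, then
{\em every} triangle has a point $p$ with $|X\cap(X+p)|>\frac13 2^r$
(Lemma~\ref{popular}). We arrange for this intersection to be triangle-free,
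and at that size a few lines show that its sumset is a hyperplane (Lemma~\ref{third}).
Restricting to this hyperplane lowers both $r$ and $n$ by one.
No outside result is used.

The remaining ingredients are not new.
The cones of Section~\ref{prelim} and the coset count that finishes
the proof of Theorem~\ref{step} belong to the method of Beutelspacher~[\ref{b80}],
as used in [\ref{gs}], [\ref{geelen}], [\ref{tidor}] and~[\ref{campbell}].
The greedy step that starts that proof is the usual argument for the
bound of Bose and Burton~[\ref{bb}].
Lemma~\ref{third} is a weak form of the theorem that simple triangle-free binary matroids
of density greater than $\frac{5}{16}$ are affine~[\ref{dt}, \ref{gs}, \ref{geelen}];
we prove it with the overlapping translates familiar from Freiman's
theorem on doubling less than $\frac32$ (see~[\ref{freiman}]).
The closest precedent that we know for Lemma~\ref{popular} is
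[\ref{tidor}, Proposition~4.5], where Tidor counts over the cosets of a
two-dimensional subspace to supplement his Fourier estimate when $n=4$.

The counterpart of Theorem~\ref{struct} for $K_t$-free graphs of large minimum degree
is due to Goddard and Lyle~[\ref{gl}].

\section{Preliminaries}\label{prelim}

\subsection{Geometry}
Throughout, $V$ is an $r$-dimensional vector space over $\GF(2)$,
and a {\em hyperplane} of $V$ is a linear subspace of dimension $r-1$.
For $X,Y\subseteq V$ we write $X+Y=\{x+y: x\in X,\ y\in Y\}$.

Each set $E\subseteq V\del\{0\}$, spanning or not, represents a simple binary matroid,
and we call $E$ {\em $N$-free} when that matroid is.
A subspace $S$ of $V$ is {\em full} (for $E$) if $S\del\{0\}\subseteq E$.
Thus $E$ is $\PG(n-1,2)$-free exactly when no $n$-dimensional subspace is full.
A {\em triangle} is a set of three nonzero vectors with sum zero,
so $E$ is triangle-free exactly when $E\cap(E+E)=\emptyset$.

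\subsection{Cones}
For a subspace $S$ of $V$, the {\em cone} of $E$ at $S$ is
$$E_S=\{x\in V: x+S\subseteq E\},$$
the union of the cosets of $S$ that lie in $E$.
Every other coset contains an element of $V\del E$, so
\begin{equation}\label{conesize}
|E_S|\geq 2^r-|S|\,|V\del E|.
\end{equation}

\begin{lemma}\label{extend}
If $S$ is a full subspace and $U$ is a subspace with $U\del\{0\}\subseteq E_S$,
then $S+U$ is a full subspace of dimension $\dim S+\dim U$.
\end{lemma}
\begin{proof}
Each nonzero $u\in U$ has $u+S\subseteq E$. Hence $S+U$ is full
and, as $0\notin E$, we have $S\cap U=\{0\}$.
\end{proof}

\section{Triangles in dense sets}

The first lemma will supply a large cone, and the second will turn it into a hyperplane.

\begin{lemma}\label{popular}
If $X\subseteq V$ and $|X|>\frac58 2^r$, then every triangle $\{a,b,c\}$ in $V$
has an element $p$ with $|X\cap(X+p)|>\frac13 2^r$.
\end{lemma}
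\begin{proof}
Partition $V$ into the $2^{r-2}$ cosets of $\{0,a,b,c\}$, and count the
ordered pairs of distinct elements of $X$ that share a coset.
A coset with $k$ elements of $X$ contributes $k(k-1)\geq 4k-6$ pairs,
since $(k-2)(k-3)\geq 0$ for every integer $k$. Therefore
$$\sum_{p\in\{a,b,c\}}|X\cap(X+p)|\geq 4|X|-6\cdot 2^{r-2}>2^r,$$
and one of the three terms exceeds $\frac13 2^r$.
\end{proof}

\begin{lemma}\label{third}
If $A\subseteq V\del\{0\}$ is triangle-free and $|A|>\frac13 2^r$,
then $A+A$ is a hyperplane of $V$ disjoint from $A$.
\end{lemma}
\begin{proof}
Let $h=x+y$ with $x,y\in A$.
As $A$ is triangle-free, each of $A$ and $A+h$ is disjoint from each of $A+x$ and $A+y$.
That is, $A\cup(A+h)$ is disjoint from its translate by $x$,
and so it has at most $2^{r-1}$ elements. Hence
$$|A\cap(A+h)|\geq 2|A|-2^{r-1}>\tfrac12|A|.$$
So for any $h,h'\in A+A$, the sets $A+h$ and $A+h'$ each cover more than half of $A$.
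They therefore meet, which gives $h+h'\in A+A$.
Thus $A+A$ is a subspace. It is disjoint from $A$ and has at least
$|A|>\frac13 2^r$ elements, so it is a hyperplane.
\end{proof}

\section{Main Proof}

For a matroid represented by $E$, the density hypothesis of Theorem~\ref{struct}
says that $|V\del E|<3\cdot 2^{r-n}$, where the zero vector is counted.
We state the inductive step in this form.

\begin{theorem}\label{step}
Let $r\geq n\geq 3$, and let $E\subseteq V\del\{0\}$ be $\PG(n-1,2)$-free with
$|V\del E|<3\cdot 2^{r-n}$.
Then $E\cap H$ is $\PG(n-2,2)$-free for some hyperplane $H$ of $V$.
\end{theorem}
\begin{proof}
Let $B=V\del E$.
A full subspace of dimension at most $n-2$ has a nonempty cone by~(\ref{conesize}),
so by Lemma~\ref{extend} it lies in a full subspace of dimension one greater.
Starting from $\{0\}$, we obtain a full subspace of dimension $n-1$.
Write it as $R\oplus\{0,a,b,c\}$, where $\dim R=n-3$.

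By~(\ref{conesize}) we have $|E_R|>\frac58 2^r$.
Lemma~\ref{popular} gives $p\in\{a,b,c\}$ such that
$A=E_R\cap(E_R+p)$ has more than $\frac13 2^r$ elements.
Now $A=E_T$, where $T=R+\{0,p\}$ is a full subspace of dimension $n-2$.
Since no $n$-dimensional subspace is full, Lemma~\ref{extend} shows that $A$ is triangle-free.
By Lemma~\ref{third}, $H=A+A$ is a hyperplane disjoint from $A$.

As $A$ contains a coset of $T$, we have $T\subseteq H$.
So $H$ is the union of $2\cdot 2^{r-n}$ cosets of $T$, and each of them meets $B$
because $H\cap E_T=\emptyset$. It follows that
$$|B\del H|\leq|B|-2\cdot 2^{r-n}<2^{r-n}.$$
If $H$ contained a full subspace $S$ of dimension $n-1$, then one of the
$2^{r-n}$ cosets of $S$ outside $H$ would avoid $B$.
Then $E_S$ would be nonempty, and Lemma~\ref{extend} would give a full subspace
of dimension $n$. Hence $E\cap H$ is $\PG(n-2,2)$-free.
\end{proof}

\subsection{Back to Matroids}
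It remains to iterate, and to check the rank of the resulting flat.

\begin{proof}[Proof of Theorem~\ref{struct}]
Represent $M$ by $E\subseteq V\del\{0\}$.
Replacing $(V,E,r,n)$ with $(H,E\cap H,r-1,n-1)$ leaves $r-n$ unchanged and does not
increase $|V\del E|$, so we may apply Theorem~\ref{step} a total of $n-2$ times.
This yields a subspace $W$ of dimension $r-n+2$ such that the flat
$K=E\cap W$ of $M$ is triangle-free. Moreover,
$$|K|>|W|-3\cdot 2^{r-n}=\tfrac14|W|.$$
For any $x\in K$, the sets $K$ and $K+x$ are disjoint and lie in the span of $K$.
This span therefore contains more than half of $W$, and so equals $W$.
Thus $K$ has corank $n-2$ in $M$, and $|K|>\frac14 2^{r(K)}$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{b80}
A. Beutelspacher,
Blocking sets and partial spreads in finite projective spaces,
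Geom. Dedicata 9 (1980), 425--449.

\item\label{bb}
R. C. Bose, R. C. Burton,
A characterization of flat spaces in a finite geometry
and the uniqueness of the Hamming and the MacDonald codes,
J. Combin. Theory 1 (1966), 96--104.

\item\label{bw}
A. A. Bruen, D. L. Wehlau,
Long binary linear codes and large caps in projective space,
Des. Codes Cryptogr. 17 (1999), 37--60.

\item\label{campbell}
R. Campbell,
Dense $\PG(n-1,2)$-free binary matroids,
arXiv:1605.06546 [math.CO].

\item\label{dt}
A. A. Davydov, L. M. Tombak,
Quasi perfect linear binary codes with distance 4 and complete caps in projective geometry,
Problems of Information Transmission 25 (1990), no. 4, 265--275.

\item\label{freiman}
G. A. Freiman,
On finite subsets of nonabelian groups with small doubling,
Proc. Amer. Math. Soc. 140 (2012), 2997--3002.

\item\label{geelen}
J. Geelen,
A geometric version of the Andr\'asfai--Erd\H{o}s--S\'os theorem,
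arXiv:1401.5769 [math.CO].

\item\label{gn}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
arXiv:1406.2588 [math.CO].

\item\label{gl}
W. Goddard, J. Lyle,
Dense graphs with small clique number,
J. Graph Theory 66 (2011), no. 4, 319--331.

\item\label{gs}
P. Govaerts, L. Storme,
The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006), 1543--1548.

\item\label{green}
B. Green,
A Szemer\'edi-type regularity lemma in abelian groups, with applications,
Geom. Funct. Anal. 15 (2005), 340--376.

\item\label{tidor}
J. Tidor,
Dense binary $\PG(t-1,2)$-free matroids have critical number $t-1$ or $t$,
J. Combin. Theory Ser. B 124 (2017), 165--179; arXiv:1508.07278 [math.CO].

\end{list}

\end{document}
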